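\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainThm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
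\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TI}{\mathscr T}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Sharp $\m$-adic constancy of $F$-pure thresholds and test ideals]{Sharp bounds and criteria for the $\m$-adic constancy of $F$-pure thresholds and test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the test ideals $\tau(f^\lambda)$, $\lambda<1$, of an isolated hypersurface singularity with Tjurina number $\ell$ are unchanged by perturbations of order $\ell+2$. This holds in every prime characteristic, and the bound is optimal. For arbitrary singularities, we determine exactly when the $F$-pure threshold, and when the test ideals, are locally constant in the $\m$-adic topology. Finally, we show that every power series is an $\m$-adic limit of polynomials with the same $F$-jumping numbers, which proves a conjecture of Blickle, Musta\c t\u a, and Smith.
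\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a regular local ring of prime characteristic $p$. The $F$-pure threshold $\fpt(f)$ of an element $f\in\m$ measures the singularity of $f$ by comparing its powers with the Frobenius powers of $\m$ \cite{TW04}. It is the first parameter at which the test ideals $\tau(f^\lambda)$ change, and the parameters at which they change are the $F$-jumping numbers of $f$ \cite{HY03,BMS08}. These objects play the roles that log canonical thresholds, multiplier ideals, and jumping numbers play in characteristic zero. This article concerns the extent to which they are determined by finitely many terms of $f$.

Hern\'andez, N\'u\~nez-Betancourt, and Witt addressed this question for a polynomial $f$ in $n$ variables with an isolated singularity \cite{HNW18}. Let $\Jac(f)$ be the ideal generated by $f$ and its partial derivatives, and let $\ell$ be its colength, that is, the Tjurina number of $f$. Their main theorem says that, at the origin, $\fpt(f+h)=\fpt(f)$ for $h\in\m^N$, and $\tau((f+h)^\lambda)=\tau(f^\lambda)$ for $h\in\m^M$ and $0\le\lambda<1$, where
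\[
N=p^{2\ell}\,n\qquad\text{and}\qquad M=p^{2\ell+1}(\ell+1)\,n .
\]

Later improvements have come from finite determinacy. Using a theorem of Boubakri, Greuel, and Markwig \cite{BGM12}, Svoray lowered $N$ to $2\ell-\ord(f)+3$; see Proposition 2.21 of \cite{Svo26a} and the remark after it, which notes that Brenner had suggested this use of determinacy. A constancy result for $F$-jumping numbers in terms of $p$ and the modality appears in \cite{Svo26b}. Over $\mathbb C$, perturbations of order $\ell+2$ do not change the isomorphism class of the singularity \cite[Section I.2]{GLS07}, and Kerner has recovered the characteristic zero determinacy bounds when $p$ is large compared with these bounds \cite{Ker21}.

Less is known when the singularity is not isolated. Sato's proof of the ascending chain condition \cite{Sat19} shows that small perturbations never lower the $F$-pure threshold. They can raise it, however, and Sato used this phenomenon to construct unexpected accumulation points of $F$-pure thresholds \cite{Sat23}. The same phenomenon is the obstacle to proving the following conjecture of Blickle, Musta\c t\u a, and Smith \cite{BMS09} by truncation (see also \cite[Conjecture 1.5]{Sat23}).

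\begin{conjecture}\label{BMS: C}
The $F$-pure threshold of a non-unit in an $F$-finite regular local ring of dimension $n$ and characteristic $p$ equals the $F$-pure threshold at the origin of some polynomial in $\overline{\FF}_p[x_1,\dots,x_n]$.
\end{conjecture}

Sato verified Conjecture \ref{BMS: C} for $n=2$, and for thresholds whose denominator is prime to $p$ \cite[Corollary 1.6 and Theorem 1.7]{Sat23}.

Our main results give the optimal bound in the theorem of \cite{HNW18}, identify all $f$ for which each of its two equalities holds, and provide a substitute that is valid for every $f$.

\begin{MainThm}[cf.\ Theorems \ref{isolated: T}, \ref{allTI: T}, \ref{threshold: T}, and \ref{polynomial: T}]
Let $(R,\m)$ be a power series ring over an $F$-finite field of characteristic $p>0$, and let $f\in\m$ be nonzero.
\begin{enumerate}
\item If $\Jac(f)$ is $\m$-primary of colength $\ell$, then $\tau((f+h)^\lambda)=\tau(f^\lambda)$ for all $h\in\m^{\ell+2}$ and $0\le\lambda<1$. Hence $f$ and $f+h$ have the same $F$-pure threshold and the same $F$-jumping numbers.
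\item There exists $M$ such that $\tau((f+h)^\lambda)=\tau(f^\lambda)$ for all $h\in\m^M$ and $0\le\lambda<1$ if and only if $R/(f)$ is $F$-pure on its punctured spectrum.
\item Let $\nu_e=\max\{a: f^a\notin\m^{[p^e]}\}$. There exists $N$ such that $\fpt(f+h)=\fpt(f)$ for all $h\in\m^N$ if and only if
\[
\fpt(f)\in\ZZ[1/p]\qquad\text{or}\qquad \bigcap_{e\ge0}\bigl(\m^{[p^e]}:f^{\nu_e}\bigr)\ \text{ is $\m$-primary}.
\]
\item For every $N$, there is a polynomial $g\equiv f \bmod \m^N$ that has the same $F$-jumping numbers as $f$, and satisfies $\tau(g^\lambda)+\m^N=\tau(f^\lambda)+\m^N$ for all $\lambda\ge0$.
\end{enumerate}
\end{MainThm}

\begin{remark}
There is no characteristic in which $\ell+2$ can be replaced by $\ell+1$ in (1), even for the $F$-pure threshold alone (Example \ref{sharp: E}). The proof of (1) uses no change of coordinates. It therefore gives equality of the test ideals themselves, but it does not show that $R/(f)\cong R/(f+h)$.
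\end{remark}

As a consequence of (4), Conjecture \ref{BMS: C} holds in all dimensions, and the $F$-pure thresholds of polynomials in $n$ variables over $\overline{\FF}_p$ form a closed set (Corollary \ref{BMS: Cor}).

\begin{notation}
From now on, $\LL$ is a field of characteristic $p>0$ with $[\LL:\LL^p]<\infty$, and $R=\LL[[x_1,\dots,x_n]]$ has maximal ideal $\m$. The letter $f$ denotes a nonzero element of $\m$. We write $\partial_i=\partial/\partial x_i$ and $\Jac(f)=(f,\partial_1f,\dots,\partial_nf)$. A derivation \emph{preserves} an ideal if it maps the ideal into itself.
\end{notation}

\section{Preliminaries}

\subsection{Generalized test ideals}
We follow \cite[Section 2]{BMS08}. For an ideal $\fa$ and $q=p^e$, the ideal $\fa^{[1/q]}$ is characterized by the property that $\fa^{[1/q]}\subseteq\fb$ if and only if $\fa\subseteq\fb^{[q]}$.

\begin{remark}\label{basis: R}
The ring $R$ is free over $R^q$, and has a finite basis $\mathbb B_q$ consisting of scalar multiples of monomials. If $\fa=(y_1,\dots,y_r)$ and $y_i=\sum_{\mu\in\mathbb B_q}z_{i,\mu}^q\,\mu$, then the $z_{i,\mu}$ generate $\fa^{[1/q]}$ \cite[Proposition 2.5]{BMS08}. In particular,
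\begin{equation}\label{projection: e}
(\fb^{[q]}\fa)^{[1/q]}=\fb\cdot\fa^{[1/q]}.
\end{equation}
\end{remark}

\begin{definition}
For $\lambda\ge0$, the \emph{test ideal} $\tau(f^\lambda)$ is the common value of $(f^{\lceil p^e\lambda\rceil})^{[1/p^e]}$ for $e\gg0$. A number $\lambda>0$ is an \emph{$F$-jumping number} of $f$ if $\tau(f^\mu)\ne\tau(f^\lambda)$ for all $\mu<\lambda$. The least $F$-jumping number is $\fpt(f)$. We set $\fpt(0)=0$.
\end{definition}

\begin{proposition}\label{basic: P}
Test ideals have the following properties.
\begin{enumerate}
\item They decrease as $\lambda$ increases, and for each $\lambda$ they are constant on some interval $[\lambda,\lambda+\varepsilon)$. They commute with localization and completion, and $\tau(f^{\lambda+1})=f\cdot\tau(f^\lambda)$ \cite[Section 2]{BMS08}.
\item $\tau(f^{a/p^e})=(f^a)^{[1/p^e]}$ for all integers $a,e\ge0$ \cite[Lemma 2.1]{BMS09}.
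\item The $F$-jumping numbers of $f$ are rational, and each bounded interval contains finitely many of them \cite[Theorem 1.1]{BMS09}.
\item $\Jac(f)\subseteq\tau(f^\lambda)$ for $0\le\lambda<1$ \cite{KLZ11}.
\end{enumerate}
\end{proposition}

\begin{remark}\label{denominator: R}
Since $f^{p^e-1}\notin(f)^{[p^e]}$, the number $1$ is an $F$-jumping number. By Proposition \ref{basic: P}(1), the set of all $F$-jumping numbers is therefore determined by its intersection with $(0,1)$. It is contained in $\frac1D\ZZ$ for some positive integer $D$, which we call a \emph{common denominator} for $f$.
\end{remark}

\begin{definition}
Let $\TI(f)=\{\tau(f^\lambda):0\le\lambda<1\}$. This is a finite chain of ideals containing $f$, and we denote its smallest member by $\sigma(f)$.
\end{definition}

\begin{remark}\label{Fedder: R}
We have $\sigma(f)=(f^{p^e-1})^{[1/p^e]}$ for $e\gg0$. For a prime $P$ containing $f$ and any $e\geq 1$, Fedder's criterion \cite{Fed83} says that $(R/(f))_P$ is $F$-pure if and only if $f^{p^e-1}\notin P^{[p^e]}R_P$. Thus $R/(f)$ is $F$-pure on its punctured spectrum if and only if $\sigma(f)$ contains a power of $\m$.
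\end{remark}

\begin{remark}[Induction on digits]\label{digits: R}
Put $\Lambda=\ZZ[1/p]\cap[0,1)$. By \eqref{projection: e} and Proposition \ref{basic: P}(2),
\[
\bigl(f^a\,\tau(f^\lambda)\bigr)^{[1/p]}=\tau\bigl(f^{(a+\lambda)/p}\bigr)\qquad\text{for $\lambda\in\Lambda$ and integers $0\le a<p$.}
\]
Each element of $\Lambda$ is reached from $0$ by finitely many steps $\lambda\mapsto(a+\lambda)/p$. Moreover, given $f$, $g$, and $\lambda\in[0,1)$, any $\lambda'\in\Lambda$ slightly larger than $\lambda$ satisfies $\tau(f^{\lambda'})=\tau(f^\lambda)$ and $\tau(g^{\lambda'})=\tau(g^\lambda)$. It follows that $\TI(f)$ is closed under the operations $\ft\mapsto(f^a\ft)^{[1/p]}$. It also follows, by induction on the number of steps, that if
\[
(g^a\ft)^{[1/p]}\subseteq(f^a\ft)^{[1/p]}\qquad\text{for all $\ft\in\TI(f)$ and $0\le a<p$,}
\]
then $\tau(g^\lambda)\subseteq\tau(f^\lambda)$ for all $0\le\lambda<1$. The same holds with equalities in place of both inclusions.
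\end{remark}

\subsection{$F$-thresholds}
Fix an $\m$-primary ideal $\fb$.

\begin{definition}
The \emph{$F$-threshold} $c^{\fb}(f)$ is the least $\lambda$ with $\tau(f^\lambda)\subseteq\fb$. It is an $F$-jumping number of $f$, and $c^{\m}(f)=\fpt(f)$. We set $c^{\fb}(0)=0$.
\end{definition}

By Proposition \ref{basic: P}(2),
\begin{equation}\label{threshold: e}
f^a\in\fb^{[p^e]}\iff a/p^e\ge c^{\fb}(f).
\end{equation}

\begin{theorem}[Sato]\label{Sato: T}
There exists $N$ such that $c^{\fb}(f+h)\ge c^{\fb}(f)$ for all $h\in\m^N$.
\end{theorem}

\begin{proof}
The function $c^{\fb}$ is $\m$-adically continuous on $\m$ \cite[Corollary 3.4]{BMS09}, and its set of values contains no infinite strictly increasing sequence \cite[Main Theorem]{Sat19}. Hence no sequence of its values converges to $c^{\fb}(f)$ strictly from below, and the assertion follows.
\end{proof}

\section{Comparisons and estimates}

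This section contains the tools that we use to control perturbations.

\subsection{Comparison of test ideals}

\begin{lemma}\label{Nakayama: L}
Let $\ft$ be an ideal, $q=p^e$, and $\fs=(f^a\ft)^{[1/q]}$. If $h\in(\m\fs)^{[q]}$, then $((f+h)^a\ft)^{[1/q]}=\fs$.
\end{lemma}

\begin{proof}
Call the left-hand side $\fs'$. As $(f+h)^a-f^a\in(\m\fs)^{[q]}$, we have $\fs'\subseteq\fs$ and $\fs\subseteq\fs'+\m\fs$. Now apply Nakayama's lemma.
\end{proof}

Differentiating an inclusion $f^a\in\m^{[q]}$ is a familiar way to bring in the Jacobian ideal; see, e.g., \cite{BS15}. The next proposition iterates this step.

\begin{proposition}\label{derivations: P}
Let $\mathscr D$ be a set of derivations of $R$, and let $\fa$ be the ideal generated by $f$ and all $\xi(f)$ with $\xi\in\mathscr D$. Suppose that every $\xi\in\mathscr D$ preserves $\fa$ and each member of $\TI(f)$. Then $\tau(g^\lambda)\subseteq\tau(f^\lambda)$ for all nonzero $g\in\fa$ and $0\le\lambda<1$.
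\end{proposition}

\begin{proof}
Fix $\ft\in\TI(f)$ and $0\le a<p$, and put $\fs=(f^a\ft)^{[1/p]}$. The ideal $\fs^{[p]}$ is generated by $p$-th powers, so every derivation preserves it. We claim that
\[
f^{a-i}\fa^i\ft\subseteq\fs^{[p]}\qquad\text{for } 0\le i\le a.
\]
This is clear for $i=0$. Assume it for some $i<a$, and take $y\in\fa^i\ft$ and $\xi\in\mathscr D$. By hypothesis $\xi(y)\in\fa^i\ft$, and so
\[
(a-i)f^{a-i-1}\xi(f)\,y=\xi(f^{a-i}y)-f^{a-i}\xi(y)\in\fs^{[p]}.
\]
The integer $a-i$ is a unit, because $0<a-i<p$. Since $f$ and the $\xi(f)$ generate $\fa$, the claim follows for $i+1$.

The case $i=a$ gives $(g^a\ft)^{[1/p]}\subseteq\fs$, and we conclude by Remark \ref{digits: R}.
\end{proof}

To apply this without knowing the test ideals, we will use derivations that preserve \emph{every} ideal containing $\Jac(f)$.

\begin{lemma}\label{Artinian: L}
Let $(T,\n)$ be an Artinian local ring, and suppose that $\n^j$ is principal for some $j\ge1$. If $\delta$ is a derivation of $T$ that preserves $\n$, and $w\in\n^j$, then $w\delta$ preserves every ideal of $T$.
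\end{lemma}

\begin{proof}
We may assume that $\n^j\neq0$. By Nakayama's lemma, $\n^j$ is generated by one product of $j$ elements of $\n$. If $x$ is one of the factors, then $\n^j=x\n^{j-1}$, and hence $\n^i=x^{i-j}\n^j$ is principal for every $i\ge j$. For such $i$, any element of $\n^i\smallsetminus\n^{i+1}$ generates $\n^i$. Thus each element of $\n^j$ generates a power of $\n$, possibly the zero ideal.

Let $y\in T$. The ideal $(wy)$ is a power of $\n$, so $\delta$ preserves it. Therefore
\[
w\,\delta(y)=\delta(wy)-y\,\delta(w)\in(y).\qedhere
\]
\end{proof}

\subsection{Growth of colon ideals}\label{colon: SS}
Fix an $\m$-primary ideal $\fb$, and write $c=c^{\fb}(f)$. By \eqref{threshold: e}, the largest $a$ with $f^a\notin\fb^{[p^e]}$ is $\nu_e=\lceil p^ec\rceil-1$.

\begin{definition}
Set $Q_e=(\fb^{[p^e]}:f^{\nu_e})$ and $\fq^{\fb}(f)=\bigcap_{e\ge0}Q_e$. Let $w_e$ be the least integer $i\ge0$ with $\m^{[p^i]}\subseteq Q_e$.
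\end{definition}

Each $Q_e$ is $\m$-primary, so $\fq^{\fb}(f)$ is $\m$-primary exactly when the $w_e$ are bounded. The following dichotomy is a relative of \cite[Proposition 4.4]{Sat23}.

\begin{lemma}\label{dichotomy: L}
Either the sequence $w_e$ is bounded, or the sequence $e-w_e$ is bounded above.
\end{lemma}

\begin{proof}
Since $\nu_{e+1}\ge p\nu_e$, we have $Q_e^{[p]}\subseteq Q_{e+1}$, and so $w_{e+1}\le w_e+1$. Thus $e-w_e$ is non-decreasing. Suppose that it tends to infinity.

For $d,i\ge0$, the inequality $w_{d+i}\le i$ means that $\m^{[p^i]}f^{\nu_{d+i}}\subseteq\fb^{[p^{d+i}]}$. By \eqref{projection: e} and Proposition \ref{basic: P}(2), this is equivalent to
\begin{equation}\label{socle: e}
\m\cdot\tau\bigl(f^{\nu_{d+i}/p^i}\bigr)\subseteq\fb^{[p^d]}.
\end{equation}
Let $D$ be a common denominator for $f$, and fix $i_0$ with $p^{i_0}\ge D$. For $i\ge i_0$, the parameter $\nu_{d+i}/p^i$ lies in $[p^dc-\frac1D,\,p^dc)$. The endpoints of this interval are consecutive elements of $\frac1D\ZZ$, so the test ideal is constant on it. For fixed $d$, condition \eqref{socle: e} is therefore independent of $i\ge i_0$. It holds for $i\gg0$ because $e-w_e\to\infty$, and hence it holds for $i=i_0$. We conclude that $w_{d+i_0}\le i_0$ for all $d\geq 0$.
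\end{proof}

The last lemma of this section replaces the choice of a general scalar, which is unavailable when $\LL$ is finite.

\begin{lemma}\label{interpolation: L}
Let $I$ be an ideal of $R$, let $x$ be one of the variables, and let $P\in R[t]$ have degree less than $p^s$, where $s\ge1$. If $P(r)\in I$ for all $r\in\FF_p[x]$, then $x^sP'(0)\in I$.
\end{lemma}

\begin{proof}
Let $W\subseteq\FF_p[x]$ be the group of polynomials of degree less than $s$, and put $G(t)=(P(t)-P(0))/t$. Then $\deg G<|W|-1$. Comparing coefficients of $t^{|W|-1}$ in Lagrange's interpolation formula, over the fraction field of $R$, gives
\[
\sum_{r\in W}\frac{G(r)}{\prod_{r'\in W\smallsetminus\{r\}}(r-r')}=0.
\]
Every denominator equals the product of the nonzero elements of $W$. Hence $P'(0)=G(0)=-\sum_{r\ne0}G(r)$. Finally, $rG(r)=P(r)-P(0)\in I$, and each nonzero $r\in W$ divides $x^s$ in $R$.
\end{proof}

\section{Local $\m$-adic constancy}

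We now prove the first three parts of the theorem stated in the introduction.

\subsection{Isolated singularities}

\begin{theorem}\label{isolated: T}
Suppose that $\Jac(f)$ is $\m$-primary, and set $T=R/\Jac(f)$ and $\ell=\length T$. Let $k$ be the least integer with $\m^kT=0$, and let $j$ be the least positive integer for which $\m^jT$ is principal (possibly zero). Then $N=k+j+1$ is at most $\ell+2$, and
\[
\tau((f+h)^\lambda)=\tau(f^\lambda)\qquad\text{for all $h\in\m^N$ and $0\le\lambda<1$.}
\]
In particular, $f$ and $f+h$ have the same $F$-jumping numbers.
\end{theorem}

\begin{proof}
Note that $1\le j\le k$. The vector space $\m^iT/\m^{i+1}T$ has dimension at least one for $0\le i<k$, and at least two for $1\le i<j$. Hence $\ell\ge k+j-1$, that is, $N\le\ell+2$.

Write $J=\Jac(f)$. For each $v\in\m^k\subseteq J$, choose a derivation $\xi_v=\sum_l a_l\partial_l$ and an element $b\in R$ such that $v=\xi_v(f)+bf$. We will apply Proposition \ref{derivations: P} to
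\[
\mathscr D=\{\,wz\,\xi_v: w\in\m^j,\ z\in\m,\ v\in\m^k\,\}.
\]
Since $wz\,\xi_v(f)\equiv wzv \bmod (f)$, the associated ideal is $\fa=(f)+\m^N$. Each member of $\mathscr D$ has image in $\m$, and so preserves $\m^N$. It also sends $f$ into $\fa$, and therefore preserves $\fa$.

Next, we check that $z\xi_v$ preserves $J$. Clearly $\xi_v(f)\in J$. Applying $\partial_i$ to the equation $v=\xi_v(f)+bf$ gives
\[
\xi_v(\partial_if)=\partial_iv-\partial_i(bf)-\sum_l(\partial_ia_l)(\partial_lf)\in\m^{k-1}+J,
\]
and so $z\xi_v(\partial_if)\in\m^k+J=J$. Thus $z\xi_v$ induces a derivation of $T$ with image in $\m T$. By Lemma \ref{Artinian: L}, $wz\,\xi_v$ preserves every ideal of $R$ that contains $J$. By Proposition \ref{basic: P}(4), this includes every member of $\TI(f)$.

Now let $g=f+h$ with $h\in\m^N$. As $N\ge k+2$, the element $h$ and its partial derivatives lie in $\m^{k+1}\subseteq\m J$. As in \cite[Lemma 4.2]{HNW18}, Nakayama's lemma gives $\Jac(g)=J$; in particular $g\ne0$. Proposition \ref{derivations: P} shows that $\tau(g^\lambda)\subseteq\tau(f^\lambda)$ for $0\le\lambda<1$. Since $k$ and $j$ depend only on $J$, we may exchange the roles of $f$ and $g$ to get the opposite inclusion. The last assertion follows from Remark \ref{denominator: R}.
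\end{proof}

\begin{example}[Optimality]\label{sharp: E}
Let $\ell\geq 1$ and suppose that $p\nmid\ell+1$. The series $f=x^{\ell+1}\in\LL[[x]]$ has Tjurina number $\ell$. Adding $x^{\ell+2}-x^{\ell+1}\in\m^{\ell+1}$ changes its $F$-pure threshold from $\frac1{\ell+1}$ to $\frac1{\ell+2}$.

For a reduced example, assume also that $p$ is odd, and let $f=y^2+x^{\ell+1}\in\LL[[x,y]]$ and $h=-x^{\ell+1}$. Then $\Jac(f)=(y,x^\ell)$ has colength $\ell$ and lies in $\tau(f^{1/2})$, whereas $\tau((f+h)^{1/2})=(y)$.
\end{example}

\subsection{Arbitrary singularities}

\begin{theorem}\label{allTI: T}
If $h\in(\m\,\sigma(f))^{[p]}$, then $\tau((f+h)^\lambda)=\tau(f^\lambda)$ for all $0\le\lambda<1$. Moreover, the following are equivalent.
\begin{enumerate}
\item There exists $M$ such that $\tau((f+h)^\lambda)=\tau(f^\lambda)$ for all $h\in\m^M$ and $0\le\lambda<1$.
\item $R/(f)$ is $F$-pure on its punctured spectrum.
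\end{enumerate}
If $\m^K\subseteq\sigma(f)$, then one may take $M=p(K+n)$.
\end{theorem}

\begin{proof}
For $\ft\in\TI(f)$ and $0\le a<p$, the ideal $\fs=(f^a\ft)^{[1/p]}$ belongs to $\TI(f)$, and so contains $\sigma(f)$. Lemma \ref{Nakayama: L} gives $((f+h)^a\ft)^{[1/p]}=\fs$, and the first assertion follows from Remark \ref{digits: R}.

If (2) holds, then $\m^K\subseteq\sigma(f)$ for some $K$, by Remark \ref{Fedder: R}. A monomial $x^\alpha$ of degree $p(K+n)$ satisfies $\sum_i\lfloor\alpha_i/p\rfloor>K$. Hence $\m^{p(K+n)}\subseteq(\m^{K+1})^{[p]}\subseteq(\m\,\sigma(f))^{[p]}$, which gives (1).

If (1) holds, choose $\lambda<1$ with $\tau(f^\lambda)=\sigma(f)$. For every monomial $h$ of degree $M$, we have $f+h\in\tau((f+h)^\lambda)=\sigma(f)$. Since $f\in\sigma(f)$, it follows that $\m^M\subseteq\sigma(f)$, and Remark \ref{Fedder: R} gives (2).
\end{proof}

We turn to a single $F$-threshold. For $\fb=\m$, the sufficiency of the conditions below is close to \cite[Proposition 4.4]{Sat23}, which treats the non-principal ideals $(f)+\m^N$. The main point is their necessity. There we use the linear term of a binomial expansion, an idea that Sato applied to certain homogeneous polynomials in \cite[Proposition 3.1]{Sat23}.

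\begin{theorem}\label{threshold: T}
For an $\m$-primary ideal $\fb$, the following are equivalent.
\begin{enumerate}
\item There exists $N$ such that $c^{\fb}(f+h)=c^{\fb}(f)$ for all $h\in\m^N$.
\item Either $c^{\fb}(f)\in\ZZ[1/p]$, or $\fq^{\fb}(f)$ is $\m$-primary.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Subsection \ref{colon: SS}.

Assume (2). By Theorem \ref{Sato: T}, it suffices to show that $c^{\fb}(f+h)\le c$ for all $h$ in some power of $\m$. If $c=a/p^e$, then $f^a\in\fb^{[p^e]}$. Hence $(f+h)^a\in\fb^{[p^e]}$ for all $h\in\fb^{[p^e]}$, and we are done by \eqref{threshold: e}.

Suppose instead that $\fq^{\fb}(f)$ is $\m$-primary, and choose $w\geq 0$ with $\m^{[p^w]}\subseteq\fb\cap\fq^{\fb}(f)$. Let $D$ be a common denominator for $f$, and let $h\in\m^{N}$, where $N=nDp^{w+1}$. We claim that
\begin{equation}\label{terms: e}
f^{\nu_e+1-i}h^i\in\fb^{[p^e]}\qquad\text{for all $e\ge0$ and $0\le i\le\nu_e+1$.}
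\end{equation}
This is clear for $i=0$. For $i\ge1$, let $d\ge0$ be the least integer with $p^d\ge Di$. Then $p^d<pDi$, so
\[
h^i\in\m^{np^{w+d}}\subseteq\m^{[p^{w+d}]}.
\]
If $d>e$, this already gives $h^i\in\fb^{[p^e]}$. If $d\le e$, then $p^{e-d}c-\nu_{e-d}$ is a positive element of $\frac1D\ZZ$, and therefore
\[
\nu_e+1\ \ge\ p^ec\ \ge\ p^d\nu_{e-d}+p^d/D\ \ge\ p^d\nu_{e-d}+i.
\]
Thus $f^{\nu_e+1-i}h^i\in(f^{\nu_{e-d}}\m^{[p^w]})^{[p^d]}$, which lies in $\fb^{[p^e]}$ because $\m^{[p^w]}\subseteq Q_{e-d}$. This proves \eqref{terms: e}. Consequently $(f+h)^{\nu_e+1}\in\fb^{[p^e]}$, so $c^{\fb}(f+h)\le(\nu_e+1)/p^e$ for every $e$. Letting $e\to\infty$ gives $c^{\fb}(f+h)\le c$.

Conversely, assume (1), and suppose that $c\notin\ZZ[1/p]$. If $p$ divides $\lceil p^ec\rceil$, then $\lceil p^ec\rceil=p\lceil p^{e-1}c\rceil$. If this happened for all large $e$, the sequence $\lceil p^ec\rceil/p^e$ would be eventually equal to its limit $c$, contrary to our assumption. So $\nu_e+1=\lceil p^ec\rceil$ is prime to $p$ for infinitely many $e$.

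Fix $s_0$ with $p^{s_0}>c+1$. For such an $e$ and any variable $x$, consider
\[
P(t)=(f+tx^N)^{\nu_e+1},
\]
which has degree less than $p^{e+s_0}$. By (1) and \eqref{threshold: e}, we have $P(r)\in\fb^{[p^e]}$ for all $r\in\FF_p[x]$. Since $P'(0)=(\nu_e+1)f^{\nu_e}x^N$, Lemma \ref{interpolation: L} shows that $x^{N+e+s_0}\in Q_e$. Hence $w_e\le\lceil\log_p(N+e+s_0)\rceil$ for infinitely many $e$, and $e-w_e$ is not bounded above. By Lemma \ref{dichotomy: L}, the $w_e$ are bounded, so $\fq^{\fb}(f)$ is $\m$-primary.
\end{proof}

This also settles the question for a single test ideal.

\begin{corollary}\label{oneTI: C}
Fix $0<\lambda<1$, and set $\fb=\tau(f^\lambda)$. The map $g\mapsto\tau(g^\lambda)$ is constant on an $\m$-adic neighborhood of $f$ if and only if both of the following hold.
\begin{enumerate}
\item The ideal $\fb$ contains a power of $\m$.
\item If $\lambda$ is an $F$-jumping number of $f$, then $\lambda\in\ZZ[1/p]$ or $\fq^{\fb}(f)$ is $\m$-primary.
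\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) is necessary because $g\in\tau(g^\lambda)$, so we assume it. Choose $a/p^e\ge\lambda$ with $\tau(f^{a/p^e})=\fb$. For $g$ near $f$, Lemma \ref{Nakayama: L} gives $\tau(g^\lambda)\supseteq\tau(g^{a/p^e})=\fb$. This finishes the proof if $\fb=R$. Otherwise, constancy is equivalent to having $c^{\fb}(g)\le\lambda$ for $g$ near $f$. If $\lambda$ is not an $F$-jumping number, then $c^{\fb}(f)<\lambda$, and this holds by the continuity of $c^{\fb}$. If it is one, then $c^{\fb}(f)=\lambda$, and we apply Theorems \ref{Sato: T} and \ref{threshold: T}.
\end{proof}

\begin{example}
None of the following singularities is isolated.
\begin{enumerate}
\item The surface defined by $xyz(x+y+z)\in\LL[[x,y,z]]$ has normal crossings away from the origin, and so is $F$-pure there. Its test ideals with $\lambda<1$ are locally constant by Theorem \ref{allTI: T}.
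\item Let $f=(x_1\cdots x_n)^r$ with $n,r\ge2$. Then $\fpt(f)=1/r$, and $x_i^r\in\fq^{\m}(f)$ for all $i$ because $r\nu_e+r\ge p^e$. Thus the $F$-pure threshold is locally constant at $f$, although the conditions of Theorem \ref{allTI: T} fail.
\item Let $f=x_1^r$ with $n,r\ge2$. Then $\fpt(f)=1/r$ and $x_2^{p^e-1}\notin Q_e$. Thus the $F$-pure threshold is locally constant at $f$ if and only if $r$ is a power of $p$. The failure for $p\nmid r$ is also noted in \cite{Svo26a}.
\end{enumerate}
\end{example}

\begin{remark}
The results of this section also hold in $\LL[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, the setting of \cite{HNW18}. Equalities of test ideals descend from the completion by faithful flatness, and the proofs of necessity require only polynomial perturbations.
\end{remark}

\section{Approximation by polynomials}

Although truncating $f$ may change its invariants, we show here that a suitably chosen polynomial approximation does not change its $F$-jumping numbers. Let $R^h\subseteq R$ be the henselization of $\LL[x_1,\dots,x_n]$ at the origin.

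\begin{theorem}[{\cite[Theorem 1.10]{Art69}}]\label{Artin: T}
Suppose that a finite system of polynomial equations with coefficients in $R^h$ has a solution in $R$. Then, for every $N$, it has a solution in $R^h$ that agrees with the given one modulo $\m^N$.
\end{theorem}

Encoding an invariant by equations and applying this theorem is a standard strategy in analytic geometry; see, e.g., \cite{AP20}. It works for test ideals because the recursion of Remark \ref{digits: R} involves only finitely many ideals.

\begin{proposition}\label{algebraic: P}
For every $N\geq 1$, there is a nonzero $g\in R^h$ with $g\equiv f\bmod\m^N$ that has the same $F$-jumping numbers as $f$, and satisfies $\tau(g^\lambda)+\m^N=\tau(f^\lambda)+\m^N$ in $R$ for all $\lambda\ge0$.
\end{proposition}

\begin{proof}
By Krull's intersection theorem, we may enlarge $N$ so that $f\notin\m^N$ and the finitely many ideals $\ft+\m^N$, for $\ft\in\TI(f)$, are distinct. For each $\ft\in\TI(f)$, choose a column vector $y_{\ft}=(y_{\ft,i})_i$ of generators of $\ft$.

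Consider a pair $(\ft,a)$ with $\ft\in\TI(f)$ and $0\le a<p$, and let $\fs=(f^a\ft)^{[1/p]}\in\TI(f)$. By Remark \ref{basis: R}, there are a column vector $z=(z_{i,\mu})$ and matrices $U,V$ over $R$, all depending on $(\ft,a)$, such that
\begin{equation}\label{system: e}
f^ay_{\ft,i}=\sum_{\mu\in\mathbb B_p}z_{i,\mu}^p\,\mu\ \text{ for all } i,\qquad z=Uy_{\fs},\qquad y_{\fs}=Vz.
\end{equation}
Regard $f$ and the entries of all the $y_{\ft}$, $z$, $U$, and $V$ as unknowns. As $(\ft,a)$ varies, the equations \eqref{system: e} form a finite polynomial system with coefficients in $\LL[x_1,\dots,x_n]$. Theorem \ref{Artin: T} gives a solution in $R^h$ that agrees with ours modulo $\m^N$. In this solution, let $g$ be the element replacing $f$, and let $\ft'$ be the ideal of $R$ generated by the vector replacing $y_{\ft}$.

We have $0\neq g\in\m$ and $\ft'+\m^N=\ft+\m^N$. In particular, the map $\ft\mapsto\ft'$ is injective, and it sends the unit ideal to itself. By Remark \ref{basis: R}, the equations \eqref{system: e} for the new solution say that
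\[
(g^a\ft')^{[1/p]}=\bigl((f^a\ft)^{[1/p]}\bigr)'\qquad\text{for all }(\ft,a).
\]
Induction on digits, as in Remark \ref{digits: R}, now gives $\tau(g^\lambda)=\tau(f^\lambda)'$, first for $\lambda\in\Lambda$ and then for all $0\le\lambda<1$. By injectivity, $f$ and $g$ have the same $F$-jumping numbers in $(0,1)$. Remark \ref{denominator: R} and Proposition \ref{basic: P}(1) extend both conclusions to all parameters.
\end{proof}

It remains to pass from $R^h$ to polynomials in the same number of variables. Over $\mathbb R$ and $\mathbb C$, results of this kind are classical \cite{BK84}. We give a proof that allows any field and non-reduced hypersurfaces.

\begin{lemma}\label{coordinates: L}
Let $g\in\m\cap R^h$ be nonzero, and let $N\ge2$. There are a polynomial $G\in\LL[x_1,\dots,x_n]$ and an automorphism $\varphi$ of $R$, inducing the identity on $R/\m^N$, such that $\varphi(G)R=gR$.
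\end{lemma}

\begin{proof}
The element $g$ lies in a domain $A\subseteq R^h$ that is \'etale over $\LL[x_1,\dots,x_n]$. With $P=\m\cap A$, we have $A/P=\LL$ and $\widehat{A_P}=R$. The ring $B=A/gA$ has dimension $n-1$. By Noether normalization, there are $z_1,\dots,z_{n-1}\in A$ such that $B$ is generated as an $\LL[z_1,\dots,z_{n-1}]$-module by finitely many elements $b_j$. After subtracting constants, we may assume that $z_i\in P$.

Write $x_ib_j=\sum_lc_{ijl}(z)\,b_l$ for polynomials $c_{ijl}$, and choose $M\ge N$ larger than all of their degrees. Put $y_i=x_i+z_i^M$ for $i<n$. Then
\[
z_i^Mb_j=y_ib_j-\sum_lc_{ijl}(z)\,b_l .
\]
By induction on the degree in $z$, the elements $z^\alpha b_j$ with all $\alpha_i<M$ generate $B$ over $\LL[y_1,\dots,y_{n-1}]$. In particular, only finitely many maximal ideals of $A$ contain $(g,y_1,\dots,y_{n-1})$, and $P$ is one of them. By the Chinese remainder theorem, there is $y_n\in A$ with $y_n\equiv x_n\bmod P^N$ that lies in none of the others.

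Let $S=\LL[X_1,\dots,X_n]$ and $\n=(X_1,\dots,X_n)$. The map $S\to B$ given by $X_i\mapsto y_i$ is finite, and $PB$ is the only prime lying over $\n$. Hence $B_P=B\otimes_SS_{\n}$ is finite over $S_{\n}$. The $y_i$ generate $PA_P$ because $N\ge2$, so $B_P/\n B_P=\LL$. By Nakayama's lemma, $S_{\n}\to B_P$ is surjective. Let $G_1,\dots,G_r\in S$ generate its kernel.

Let $\varphi$ be the continuous $\LL$-algebra automorphism of $R$ with $\varphi(x_i)=y_i$. It induces the identity on $R/\m^N$. Completing the isomorphism $S_{\n}/(G_1,\dots,G_r)\cong B_P$ shows that the elements $G_i(y)=\varphi(G_i(x))$ generate $gR$. As $R$ is local, one of them generates this principal ideal.
\end{proof}

\begin{theorem}\label{polynomial: T}
For every $N$, there is a polynomial $g\in\LL[x_1,\dots,x_n]$ with $g\equiv f\bmod\m^N$ such that, in $R$, the elements $f$ and $g$ have the same $F$-jumping numbers, and $\tau(g^\lambda)+\m^N=\tau(f^\lambda)+\m^N$ for all $\lambda\ge0$.
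\end{theorem}

\begin{proof}
We may assume that $N\ge2$ and, by Proposition \ref{algebraic: P}, that $f\in R^h$. By Lemma \ref{coordinates: L}, we can write $f=u\,\varphi(G)$ with $u$ a unit. Choose a polynomial $u_0\equiv u\bmod\m^N$, and put $g=u_0G$. Then $g\equiv f\bmod\m^N$ and $\varphi(g)R=fR$. Consequently $\varphi(\tau(g^\lambda))=\tau(f^\lambda)$ for all $\lambda$. Both assertions follow, since $\varphi$ is an automorphism that induces the identity on $R/\m^N$.
\end{proof}

\begin{corollary}\label{BMS: Cor}
Conjecture \ref{BMS: C} is true. Moreover, the set $\mathcal T_n^\circ$ of $F$-pure thresholds at the origin of polynomials in $(x_1,\dots,x_n)\subseteq\overline{\FF}_p[x_1,\dots,x_n]$ is closed in $\mathbb R$.
\end{corollary}

\begin{proof}
Let $f$ be a non-unit in an $F$-finite regular local ring of dimension $n$; we may assume that $f\ne0$. Completion does not change $\fpt(f)$, so by Cohen's theorem we may assume that $f\in\LL[[x_1,\dots,x_n]]$. Whether $f^a\in\m^{[p^e]}$ depends only on which monomials occur in $f^a$. By \eqref{threshold: e}, we may therefore assume that $\LL$ is algebraically closed. Theorem \ref{polynomial: T} shows that $\fpt(f)$ is the $F$-pure threshold at the origin of a polynomial in $n$ variables over $\LL$. The set of these thresholds is the same for all algebraically closed fields of characteristic $p$ \cite[Theorem 3.5]{BMS09}, so $\fpt(f)\in\mathcal T_n^\circ$.

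Finally, every point of the closure of $\mathcal T_n^\circ$ is the $F$-pure threshold of a non-unit in an $F$-finite regular local ring of dimension at most $n$ \cite[Theorem 1.2]{BMS09}. Adding variables does not change the threshold of a polynomial, so such a point lies in $\mathcal T_n^\circ$ by the first part.
\end{proof}

\end{document}
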